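\documentclass[aps, pra, twocolumn, reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{upgreek}
\usepackage{hyperref}
\newcommand{\um}{$\upmu$m}
\newcommand{\mat}{_{\text{mat}}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\bY}{\mathbf{Y}}

\begin{document}

\title{Optomechanical levitation beyond the hybridization limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An optical trap raises the quality factor $Q_m$ of a flexible solid until the trapped motion hybridizes with other modes of the structure. At megahertz frequencies this has limited predicted enhancements to $\sim 1500$. Here we show that the limit disappears when the trapped frequency lies \emph{above} the modes to which the light couples. A resonantly enhanced cavity trap acts on a single weighted average of the displacement, and on an unpatterned membrane it creates a mode shaped like the laser spot. The enhancement then grows as the square of the frequency and the fourth power of the spot size. We prove this with an explicit error bound that holds for arbitrary supports, even when one of their modes is exactly resonant. For a 20-nm-thick Si membrane trapped to 10 MHz, the enhancement exceeds $1.6\times10^6$, a thousand times the previous value and two thousand times the soft-clamping limit of the same film. This requires 11 W of circulating (8 mW of incident) power. We also find that recoil of the cavity mirrors is a serious loss channel for such stiff traps, and show how it cancels for a pair of membranes. The bound assumes an ideal beam and film, and we estimate the tolerances on both.
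\end{abstract}

\maketitle

Thermal force noise limits mechanical sensors and quantum optomechanics experiments alike \cite{Aspelmeyer}, and much of the progress against it has come from storing mechanical energy in a spring that does not dissipate. Tension provides one such spring. Combined with ``soft clamping'', which removes the sharp bending at the supports \cite{Tsaturyan}, it has produced quality factors above $10^{10}$ \cite{Beccari,Engelsen}. A vibrating film must still bend on the scale of its own wavelength, however, so the benefit of tension falls with the mechanical frequency $\omega_m$ as $1/\omega_m^2$ \cite{Tsaturyan,Fedorov}.

An optical spring promises the opposite trend. If a rigid mass with material frequency $\omega\mat$ and loss angle $\phi$ is stiffened by light, then \cite{CorbittDilution,Chang}
\begin{equation}\label{eq:ideal}
Q_m = D/\phi, \qquad D=\omega_m^2/\omega\mat^2 .
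\end{equation}
For real structures the enhancement $D$ stops growing once other modes take part in the motion. Chang \emph{et al.}\ predicted $D\sim10^3$ near 1 MHz for a tethered disc \cite{Chang}, and $D\sim50$ was observed \cite{Ni}. M\"uller, Reinhardt, and Sankey \cite{Muller} proposed an efficient trap based on an avoided crossing of two cavity modes, and showed that torsional motion avoids the tether's violin modes. Their simulations reach $D\sim1500$ near 10 MHz before the disc itself begins to flex, which to our knowledge remains the best prediction for an optical trap at such frequencies. Values up to $10^8$ have been predicted for small suspended blocks at 1--10 kHz, but deformation of the block makes them fall as $1/\omega_m^2$, to $3\times10^5$ at 100 kHz \cite{Page}. All of these designs try to keep the illuminated body rigid.

We instead use a body so floppy that thousands of its modes lie below $\omega_m$, and let the light determine the shape of the motion. Several ingredients of this idea are known. A cavity combines mechanical modes into bright and dark superpositions \cite{Lin,Shkarin}, and the $Q_m$ of a trapped pendulum can recover after it passes an unwanted mode \cite{Sugiyama}. A point-like trap can localize a mode in the band gap of a phononic crystal \cite{Barasheed,Clark}. The mechanism that isolates our mode is a mechanical counterpart of the ``cavity protection'' of inhomogeneous emitters \cite{Houdre,Kurucz,Diniz}. Finally, Bowen \emph{et al.}\ \cite{Bowen} recently showed that smoothly weighted combinations of modes feel little thermal force, and that multimode measurements can exploit this as ``virtual soft clamping''. Here the trap turns such a combination into an actual resonance, without a band gap, and we bound its loss in the presence of all other modes.

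Section \ref{sec:trap} shows that efficient cavity traps act on a single coordinate. Section \ref{sec:membrane} derives the enhancement for a uniform membrane and states the error bound, and Section \ref{sec:example} applies it to a silicon film. Section \ref{sec:recoil} addresses the recoil of the mirrors. As in Ref.\ \cite{Muller}, $Q_m$ describes coupling to the thermal bath of the material, and enhancements are quoted relative to $1/\phi$. Optical damping and shot noise are separate effects, discussed in Appendix II and Section \ref{sec:summary}.

\section{Trapping a Single Coordinate}\label{sec:trap}

Consider a thin dielectric of areal mass $\mu$ in the plane $\mathbf r=(y,z)$, displaced by $u(\mathbf r)$ along the cavity axis. To first order, it shifts a cavity mode of normalized transverse profile $\psi_j$ by $\delta\omega_j=G_j\int|\psi_j|^2u\,d^2r$, where $G_j$ is the shift per unit rigid displacement. If two degenerate modes with $G_1=-G_2=G$ scatter into each other at a rate $\Gamma$, the upper branch acquires the quadratic term $(\delta\omega_1-\delta\omega_2)^2/8\Gamma$. With $\bar n$ photons in this branch, the trapping potential is
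\begin{equation}\label{eq:U}
U=\tfrac12K\xi^2, \qquad \xi=\int I(\mathbf r)\,u(\mathbf r)\,d^2r ,
\end{equation}
where $I=(|\psi_1|^2+|\psi_2|^2)/2$, and $K=\hbar\bar nG^2/\Gamma$ is the spring constant of Ref.\ \cite{Muller}. A single mode driven at a blue detuning $\Delta$ gives the same form, with $I=|\psi|^2$ and \cite{Aspelmeyer}
\begin{equation}\label{eq:K}
K(\omega)=\frac{2\hbar\bar nG^2\Delta}{\Delta^2+(\kappa/2-i\omega)^2}
\end{equation}
for cavity linewidth $\kappa$ and motion $\propto e^{-i\omega t}$. When $\Delta=2\Gamma\gg\kappa,\omega$, the two traps have the same strength per photon.

Equation \ref{eq:U} differs from the local potential $\frac12\int k(\mathbf r)u^2d^2r$ that describes a free-space standing wave and was used in the simulations of Refs.\ \cite{Chang,Muller}. A local trap pins each point separately, so a flexible body bends to keep its motion out of the light. The pressure exerted by Eq.\ \ref{eq:U} always has the shape $I(\mathbf r)$, whatever the body does.

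This makes the problem exactly reducible. Let $\mathcal A$ be the complex stiffness operator per unit mass of the whole structure, and add a test force $f$ with the same profile, so that $\mu(\mathcal A-\omega^2)u=(f-K\xi)I$. We write $(u_1,u_2)=\int u_1u_2\,d^2r$ and $\|u\|^2=(u^*,u)$, with $d^2r$ replaced by $dm/\mu$ in the supports. Defining $g=I/\|I\|$, $m=\mu/\|I\|^2$, and $B=\mathcal A/\omega^2$, we solve for $u$ and project onto $I$ to find
\begin{equation}\label{eq:response}
\left[K-\frac{m\omega^2}{h}\right]\xi=f, \qquad h=\left(g,(1-B)^{-1}g\right).
\end{equation}
Every mechanical mode enters through the single function $h(\omega)$. The resonance $\omega_m$ lies where the real part of the bracket vanishes. By the fluctuation-dissipation theorem \cite{Saulson,Levin}, the material contributes a force noise $4k_BTm\omega_m/Q_m$ at temperature $T$, with
\begin{equation}\label{eq:Qdef}
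Q_m^{-1}=\Imag\left[1/h(\omega_m)\right].
\end{equation}
For a single mode, $\mathcal A=\omega\mat^2(1-i\phi)$ and we recover Eq.\ \ref{eq:ideal}.

\section{Levitation Within a Uniform Membrane}\label{sec:membrane}

For a uniform film of thickness $t$, density $\rho$, Young's modulus $E$, and Poisson ratio $\nu$, the standard model with lossy bending is \cite{Tsaturyan,Fedorov}
\begin{equation}\label{eq:plate}
\mathcal A=-v^2\nabla^2+(1-i\phi)\beta^2\nabla^4 ,
\end{equation}
where $\rho v^2\ge0$ is the tensile stress and $\beta^2=Et^2/[12\rho(1-\nu^2)]$. A TEM$_{00}$ mode of radius $\sigma$ has $I=(2/\pi\sigma^2)e^{-2r^2/\sigma^2}$ and $m=\pi\sigma^2\mu$. If we label a wave number $q$ by $s=q^2\sigma^2/4$, the spectral weight of $g$ is $e^{-s}ds$, and on an infinite film $B$ multiplies each wave by
\begin{equation}\label{eq:p}
\begin{gathered}
p(s)=as+(1-i\phi)bs^2,\\
a=\frac{4v^2}{\sigma^2\omega^2},\qquad b=\frac{16\beta^2}{\sigma^4\omega^2}.
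\end{gathered}
\end{equation}
The waves resonant at $\omega$ lie near $s_m$, which we define by $as_m+\bar bs_m^2=1$ with $\bar b=b\sqrt{1+\phi^2}$.

When $s_m\gg1$, these waves are much shorter than the spot, and their weight is exponentially small. All of the waves that the light does excite respond as free masses, so $u\propto(1-B)^{-1}g\approx g$. The membrane moves with the shape of the beam, and the motion dies out before reaching the supports. Expanding to first order, $h\approx1+\int p\,e^{-s}ds=1+a+2b(1-i\phi)$, which gives $K\approx m\omega_m^2$ and $Q_m\approx D/\phi$ with
\begin{equation}\label{eq:D}
D=\frac1{2b}=\frac{\omega_m^2\sigma^4}{32\beta^2}.
\end{equation}
This has the ideal frequency dependence of Eq.\ \ref{eq:ideal}, and $\omega\mat$ is now set by the curvature of the laser spot.

The expansion alone does not establish Eq.\ \ref{eq:D}. The full series diverges, and a finite structure has sharp resonances of the very kind that limit tethered discs. Our main result is the following bound, proved in Appendix I.

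\emph{Suppose Eq.\ \ref{eq:plate} holds on the square $|y|,|z|<R$, that the Gaussian beam acts on this square only, and that the square is attached to any linear, reciprocal structure. Let $Q_*\ge s_m$ be an upper bound on $\|(1-B)^{-1}\|$ at $\omega_m$. Set $N=\lfloor s_m/4\rfloor$, $Y_0=\sqrt2R/\sigma-1>0$, and}
\begin{equation}\label{eq:R}
\mathcal R=Q_*\left[\frac{2\,(2N)!}{s_m^{2N}}+6\times10^{10}\,e^{-Y_0^2}\right].
\end{equation}
\emph{If $s_m\ge50$ and $\mathcal R\le0.1/s_m$, then $|h-1|\le1.2/s_m$ and}
\begin{equation}\label{eq:main}
\left|\frac1{Q_m}-\frac\phi D\right|\le\frac{11}{s_m}\,\frac\phi D+2\mathcal R .
\end{equation}

Here $Q_*$ is the largest resonant amplification that the untrapped structure can produce, roughly the highest quality factor among its modes near $\omega_m$. No detuning from these modes is assumed. Both terms in Eq.\ \ref{eq:R} are exponentially small, one in $s_m$ and the other in $R^2/\sigma^2$, so even a very large $Q_*$ is harmless.

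Appendix I also shows that $\|(1-B)^{-1}\|\le4D_{\text{sc}}/\phi$ for a rigidly clamped uniform film, where
\begin{equation}\label{eq:Dsc}
D_{\text{sc}}=1/(bs_m^2)
\end{equation}
bounds the enhancement of any \emph{untrapped} mode of that film at $\omega_m$. When tension dominates, this is the familiar soft-clamping limit $v^4/(\beta^2\omega_m^2)$. The trap exceeds it by $D/D_{\text{sc}}=s_m^2/2$.

In terms of the optical spring constant, Eq.\ \ref{eq:D} reads
\begin{equation}\label{eq:cost}
D\approx\frac{K^2}{32\pi^2\mu^2\beta^2\omega_m^2},
\end{equation}
so at fixed frequency the enhancement grows as the \emph{square} of the available stiffness. No other beam shape does much better. For a general smooth profile, the same expansion gives $D=\omega_m^2/(\beta^2\overline{q^4})$, where the average is weighted by the Fourier spectrum $|\hat I(\mathbf q)|^2$. Since $\int|I|\,d^2r=1$, we have $|\hat I|\le1$, while $\int|\hat I|^2d^2q=4\pi^2\mu/m$. At fixed $m$, the average is therefore smallest if $|\hat I|=1$ on a disc of radius $q_0=\sqrt{4\pi\mu/m}$, so that $\overline{q^4}\ge q_0^4/3$. A Gaussian has $\overline{q^4}=2q_0^4$, and thus needs at most $\sqrt6$ times the minimum stiffness for a given $D$.

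\section{Example: a Silicon Membrane}\label{sec:example}

We use the same material, wavelength ($\lambda=1550$ nm), and frequency ($\omega_m/2\pi=10$ MHz) as Ref.\ \cite{Muller}, treating Si as isotropic with $E=170$ GPa, $\nu=0.28$, and $\rho=2330$ kg/m$^3$. The membrane is a 1.2 mm square ($R=600$ \um) with $t=20$ nm and a stress of 200 MPa, and the beam has $\sigma=80$ \um. Then $\beta=5.14\times10^{-5}$ m$^2$/s and
\begin{equation}
\begin{gathered}
a=0.01359,\qquad b=2.61\times10^{-7},\\
s_m=73.5,\qquad D=1.91\times10^6 .
\end{gathered}
\end{equation}
With $N=18$ and $Y_0=9.61$, Eq.\ \ref{eq:R} gives $\mathcal R<5\times10^{-26}Q_*$. For $\phi\ge10^{-6}$, a rigid frame has $Q_*<3\times10^9$. Allowing any supports with $Q_*\le10^{11}$, Eq.\ \ref{eq:main} yields
\begin{equation}\label{eq:number}
1.6\times10^6<\phi\,Q_m<2.4\times10^6 .
\end{equation}

This is more than a thousand times the enhancement of the torsional disc. It does not come from the tension: setting $v=0$ in the same model gives $\phi Q_m=D$ to within 1\%. By comparison, $D_{\text{sc}}\approx710$, and soft clamping would need a stress near 10 GPa to match Eq.\ \ref{eq:number} in this film. For the range $1/\phi=10^5$--$10^6$ assumed in Ref.\ \cite{Muller}, we obtain $Q_m\sim10^{11}$--$10^{12}$ in place of $10^8$--$10^9$. A film this thin will likely have more surface loss, but even $\phi=10^{-4}$ gives $Q_m>10^{10}$.

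The mode has mass $m=0.94$ ng and requires $K=3.6\times10^3$ N/m, about 46 times the stiffness needed for the disc. A membrane of amplitude reflectivity $r_m$ near the middle of a cavity of length $L$ has a maximum coupling $|G|=4\pi cr_m/\lambda L$ \cite{Jayich}, so for $\Delta\gg\kappa,\omega_m$ and circulating power $P$,
\begin{equation}\label{eq:power}
K\approx\frac{32\pi r_m^2P}{\lambda L\Delta}.
\end{equation}
The power can be shared between adjacent longitudinal modes with opposite signs of $G$, whose springs add while their static pressures cancel. Our film (index 3.48) has $r_m^2=0.165$. For $L=100$ \um, finesse $F=10^5$ ($\kappa/2\pi=15$ MHz), and $\Delta/2\pi=50$ MHz, we find $P\approx11$ W. A single-port cavity then needs an incident power $\pi P(1+4\Delta^2/\kappa^2)/2F\approx8$ mW.

This circulating power is far above the 30 mW quoted in Ref.\ \cite{Muller}, although the peak intensity ($\sim10^9$ W/m$^2$) is similar and there are no edges in the beam to degrade the finesse. Appendix II shows that a weak red-detuned beam stabilizes all of the mechanical modes, and that the tension is sufficient to resist the anti-trapping caused by higher-order cavity modes.

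\section{Recoil-Free Levitation}\label{sec:recoil}

So far the mirrors have been immovable, as is usually assumed. However, they must take up the reaction to the trapping force. For the spot size above, which is comparable to the reduced acoustic wavelength, a thick mirror of acoustic impedance $Z_a$ has a dissipative compliance of order $1/(\pi\sigma^2Z_a\omega_m)$. Multiplying by $K$ gives the estimate
\begin{equation}\label{eq:recoil}
Q_{\text{recoil}}^{-1}\sim\mu\omega_m/Z_a ,
\end{equation}
which is $2\times10^{-4}$ for silica ($Z_a=1.3\times10^7$ kg\,m$^{-2}$s$^{-1}$). Left uncorrected, this would erase the benefit of the trap.

The remedy is to make the light push against a second membrane, as in a tuning fork. Place two identical membranes \cite{Xuereb,Piergentili} at $x=\pm d$, close to the center of a symmetric cavity of length $2\ell\gg d$. Each cavity mode is then even or odd in $x$, and couples linearly only to symmetric motion. We can thus consider half of the cavity, with beam-averaged outward displacements $\xi$ for the membrane and $X$ for the mirror.

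Suppose mode $j$ circulates a power $P_j$ outside the membranes and $(1+\eta_j)P_j$ between them. It pushes outward with a force $2P_j/c$ on the mirror and $2\eta_jP_j/c$ on the membrane, so its frequency depends only on $X+\eta_j\xi$, with slope $-2\pi c/\lambda\ell$. If each mode is driven at detuning $\Delta$, Eq.\ \ref{eq:K} gives
\begin{equation}\label{eq:two}
U=\frac{4\pi}{\lambda\ell\Delta}\sum_jP_j\,(X+\eta_j\xi)^2 .
\end{equation}
The transfer matrix of a lossless slab relates the standing waves on its two sides by
\begin{equation}
\frac1{1+\eta_j}=\frac{1+r_m^2+2r_m\cos\chi_j}{1-r_m^2},
\end{equation}
where $\chi_j$ is $4\pi d/\lambda$ plus a constant, and differs by $\pi$ between even and odd modes. A suitable $d$ therefore gives $\cos\chi_\pm=\mp1$ for two neighboring modes, and $\eta_\pm=\pm2r_m/(1\mp r_m)$. Choosing $P_\pm=(1\mp r_m)P/2$ makes $\sum_jP_j\eta_j=0$, so that
\begin{equation}\label{eq:null}
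U=\frac{4\pi P}{\lambda\ell\Delta}\left[X^2+\frac{4r_m^2}{1-r_m^2}\,\xi^2\right].
\end{equation}
The cross term has vanished. The membranes no longer shake the mirrors, and the mirrors' thermal motion no longer drives the membranes. The same condition cancels the static pressure on the membranes, and for equal detunings and linewidths it holds at every $\omega$. What remains has the form of Eq.\ \ref{eq:U}, so Eq.\ \ref{eq:main} applies to the antiphase motion. For our example with $2\ell=100$ \um, it requires $P\approx4.5$ W. Zhao \emph{et al.}\ \cite{Zhao} have used two cavity modes to suppress mirror noise by feedback; here the cancellation is passive.

If the two oscillating pressure patterns on the mirror cancel only to a fraction $\delta$, Eq.\ \ref{eq:recoil} is multiplied by $\delta^2/(\eta_+-\eta_-)^2$. Keeping $Q_{\text{recoil}}$ above $10^{11}$ then requires $\delta\lesssim4\times10^{-4}$. Neighboring modes differ in spot size by a fraction of order $\lambda/\ell$, which exceeds this tolerance and would have to be trimmed, for instance by dividing one beam between two modes of the same parity. We have not designed such a cavity in detail.

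\section{Summary and Discussion}\label{sec:summary}

We have shown that hybridization need not limit optical levitation. A cavity trap that is stiff compared with the waves it excites creates a mode in the shape of the beam, whose coupling to the supports is exponentially small. For a uniform film, Eq.\ \ref{eq:main} guarantees an enhancement above $10^6$ at 10 MHz with no tethers or patterning, and a pair of films removes the recoil of the mirrors.

The bound concerns an ideal model, and the gain has costs. The scheme needs more power and a higher finesse than a small disc. In a short cavity, static stability limits the enhancement available at a given tension (Eq.\ \ref{eq:static}). The beam and film must be very smooth at the resonant flexural wavelength (Appendix III), which we expect to be the main practical obstacle. We have not modeled absorption heating or gas damping.

The trap also adds shot noise, which heats the mode at a rate of order $\omega_m\kappa/4\Delta\approx5\times10^6$ quanta per second in our example. The thermal rate $k_BT/\hbar Q_m$ is only $400$ s$^{-1}$ for $Q_m=10^{11}$ at room temperature. The system would therefore be dominated by quantum backaction, which suits squeezing and backaction measurements. Using it to store quantum states would additionally require a much larger $\Delta/\kappa$ or a way of suppressing this backaction \cite{Dumont}, and it is an open question whether either can be achieved at moderate power.

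\section*{APPENDIX I: Proof of the Error Bound}

We construct an approximate solution of $(1-B)u=g$ that vanishes outside the square, and then bound the response of the true structure to the residual. We use coordinates $\bY=(Y,Z)=\sqrt2\,\mathbf r/\sigma$, in which $g=\sqrt{2/\pi}\,e^{-|\bY|^2}$. Let $B_0=p(-\nabla^2/2)$ be the operator for the infinite film, and let $\langle\,\cdot\,\rangle$ denote an average with weight $e^{-s}$. The profile that defines $h$ is $g_R$, the restriction of $g$ to the square.

\emph{Moments.} With $\alpha=as_m\in[0,1]$, we have $|p(s)|\le\alpha|s/s_m|+(1-\alpha)|s/s_m|^2$. By convexity, whenever $2j+k\le s_m$,
\begin{equation}\label{eq:moments}
\begin{aligned}
\langle s^k|p|^j\rangle&\le\alpha\frac{(j+k)!}{s_m^j}+(1-\alpha)\frac{(2j+k)!}{s_m^{2j}}\\
&\le\frac{(j+k)!}{s_m^j}.
\end{aligned}
\end{equation}
Since $4N\le s_m$, this covers every case used below. Define $h_0=\sum_{j=0}^{2N-1}\langle p^j\rangle$. Successive bounds $j!/s_m^j$ decrease by at least a factor of 2, so
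\begin{equation}\label{eq:h0}
|h_0-1|\le1/s_m+4/s_m^2\le1.08/s_m .
\end{equation}
Next, $\Imag\langle p\rangle=-2b\phi$ and $|\Imag p^j|\le j|p|^{j-1}\phi bs^2$, so
\begin{equation}\label{eq:imh0}
\frac{|\Imag h_0+2b\phi|}{2b\phi}\le\sum_{j=2}^{2N-1}\frac{j\,(j+1)!}{2s_m^{j-1}}\le\frac{7.6}{s_m}.
\end{equation}
In the last step, the first two terms are $6/s_m$ and $36/s_m^2$, and the ratio of successive terms is at most $(j+4)/s_m\le0.54$.

\emph{Trial solution.} Let $u_0=\sum_{j=0}^{N-1}B_0^jg$ and $w=B_0^Ng$. Then
\begin{equation}
\begin{gathered}
(1-B_0)u_0=g-w,\qquad(g+w,u_0)=h_0,\\
\|w\|^2\le(2N)!/s_m^{2N}.
\end{gathered}
\end{equation}
We cut off $u_0$ with $\theta=\vartheta(|Y|-Y_0)\,\vartheta(|Z|-Y_0)$, where $\vartheta(x)$ falls from 1 to 0 on $[0,1]$ with $\vartheta'=-\frac{3\pi}{4}\sin^3\pi x$ and is constant elsewhere. This function has three continuous derivatives, and $|\vartheta^{(k)}|\le3\pi^k(3+3^{k-1})/16$ for $1\le k\le4$. Hence no partial derivative of $\theta$ up to fourth order exceeds 550.

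The field $\theta u_0$ vanishes, with its first three derivatives, at the edge of the square. It exerts no force on the supports, and so $B\theta u_0=B_0\theta u_0$. Writing $C=[B_0,\theta]u_0$, the residual is
\begin{equation}\label{eq:residual}
\varrho\equiv g_R-(1-B)\theta u_0=(g_R-\theta g)+\theta w+C .
\end{equation}
We now use $(1-B)^{-1}g_R=\theta u_0+(1-B)^{-1}\varrho$ twice, together with the symmetry of $B$ (reciprocity), to get $h=(g_R+\varrho,\theta u_0)+(\varrho,(1-B)^{-1}\varrho)$. Subtracting $h_0$ leaves the exact identity
\begin{equation}\label{eq:identity}
\begin{aligned}
h-h_0={}&\left(\varrho,(1-B)^{-1}\varrho\right)\\
&+\left(\theta C-(1-\theta)^2g-(1-\theta^2)w,\;u_0\right).
\end{aligned}
\end{equation}

\emph{Tails.} The functions $C$, $g_R-\theta g$, and $1-\theta$ all vanish for $|\bY|<Y_0$, so we need pointwise bounds far from the beam. For any polynomial $\Pi$, shifting the contour in the Fourier integral of $g$ gives
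\begin{equation}
\Pi(-i\nabla)g=g\int\frac{d^2q}{4\pi}\,e^{-q^2/4}\,\Pi(\mathbf q+2i\bY).
\end{equation}
Let $S=q^2/2+2|\bY|^2$. At the shifted argument, $|s|\le S$ and each component of the wave vector is at most $\sqrt{2S}$ in magnitude. Since $\ln x\le x/e$ and $4N\le s_m$, for $j\le N$ we have
\begin{equation}
|p|^j\le\max(1,S/s_m)^{2N}\le e^{S/(2e)}\le e^{S/5}.
\end{equation}
Also, $(2S)^{k/2}\le104\,e^{S/20}$ for $0\le k\le3$, and the integral of $e^{S/4}$ with the above weight is $2e^{|\bY|^2/2}$. In terms of $\mathcal E=\sqrt{2/\pi}\,e^{-|\bY|^2/2}\ge g$, it follows that
\begin{equation}
|w|\le2\mathcal E,\quad|u_0|\le2N\mathcal E,\quad|\partial^ku_0|\le208N\mathcal E
\end{equation}
for any partial derivative of order $k\le3$. By the Leibniz rule, $[\nabla^2,\theta]u_0$ contains 6 terms and $[\nabla^4,\theta]u_0$ contains 60, counted with multiplicity. Using $a\le1/s_m$ and $\bar b\le1/s_m^2$,
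\begin{equation}
|C|\le550\times208\,N(3a+15\bar b)\,\mathcal E\le1.144\times10^5\,\mathcal E .
\end{equation}
The integral of $\mathcal E^2$ over $|\bY|>Y_0$ is $2e^{-Y_0^2}$. Equation \ref{eq:residual} therefore gives $\|\varrho\|^2\le2\|w\|^2+5.3\times10^{10}e^{-Y_0^2}$, and the second line of Eq.\ \ref{eq:identity} is at most $1.2\times10^5s_me^{-Y_0^2}$ in magnitude. The first line is at most $Q_*\|\varrho\|^2$. Since $s_m\le Q_*$, we conclude that $|h-h_0|\le\mathcal R$.

With Eq.\ \ref{eq:h0}, this gives $|h-1|\le1.2/s_m$, so $|h|^{-2}$ differs from 1 by at most $2.5/s_m$. Inserting this and Eq.\ \ref{eq:imh0} into $Q_m^{-1}=-\Imag h/|h|^2$ proves Eq.\ \ref{eq:main}.

\emph{Clamped films.} Let $u$ be a displacement of unit norm of a uniform film clamped along any contour, and define $\tilde s=\|\nabla^2u\|/2$. Integration by parts gives $\|\nabla u\|^2\le\|\nabla^2u\|$, so $(u^*,(1-B)u)$ has real part at least $1-a\tilde s-b\tilde s^2$ and imaginary part $\phi b\tilde s^2$. If $\tilde s\le s_m/2$, the former is at least $1/2$. Otherwise the latter is at least $\phi bs_m^2/4$, a number below $1/2$. In both cases $\|(1-B)u\|\ge\phi/(4D_{\text{sc}})$, as claimed. For an untrapped mode at $\omega_m$ the real part vanishes, so $\tilde s\ge s_m$, and the fraction $b\tilde s^2$ of energy stored in bending is at least $1/D_{\text{sc}}$.

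\section*{APPENDIX II: Stability of the Trap}

\emph{Anti-damping.} The blue-detuned spring of Eq.\ \ref{eq:K} has $\Imag K>0$ and must be stabilized. Following Ref.\ \cite{CorbittTrap}, we add red-detuned light to the same cavity modes. This changes only the scalar $K(\omega)$, and so does not affect $Q_m$. For our example, take 3\% as many photons at a detuning of $-10$ MHz. With $\Omega=\omega/2\pi$ in MHz, the total spring is
\begin{equation}
\begin{aligned}
\frac{K}{m\omega^2}\approx\frac{5.0\times10^3}{\Omega^2}\bigg[&\frac{50}{2556.25-\Omega^2-15i\Omega}\\
&-\frac{0.3}{156.25-\Omega^2-15i\Omega}\bigg].
\end{aligned}
\end{equation}
As both beams are turned up together from zero, a mode can become unstable only if $K=m\omega^2/h$ at some real frequency. At $\Omega=0$ this is impossible, because $K>0$ while $m\omega^2/h$ is minus the static stiffness of the membrane. For $0<\Omega\le12$, the squared moduli of the two denominators are above $5.8\times10^6$ and below $3.3\times10^4$ respectively. Hence $\Imag K<0$, whereas $\Imag(1/h)>0$ for a passive structure. For $\Omega\ge12$, the triangle inequality gives $|K|<0.8\,m\omega^2$, while $|h|<1.02$ wherever the hypotheses of Eq.\ \ref{eq:main} hold. Within this model, then, no mode becomes unstable.

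\emph{Anti-trapping.} Deformations also scatter light into higher-order transverse modes, which can cause a static instability of the kind described by Sidles and Sigg \cite{Sidles}. In a short cavity, the Laguerre-Gauss mode $\psi_{jl}$ of order $n=2j+|l|$ lies $n\omega_T$ above TEM$_{00}$, with $\omega_T=c\lambda/(\pi\sigma^2)$. We neglect the much more distant longitudinal families. Replacing $\Delta$ by $\Delta-n\omega_T$ in Eq.\ \ref{eq:K} shows that each mode adds a negative spring on the profile $\sqrt{\pi\sigma^2}\,\psi_{00}\psi_{jl}$. Its strength relative to $K\approx m\omega_m^2$ is at most $\epsilon/n$, where $\epsilon=\Delta/(\omega_T-\Delta)$, and the profile has spectral weight $(s/2)^ne^{-s}/[j!\,(j+|l|)!]$.

Clamping, bending, and the main trap all add stiffness, so it suffices to compare these springs with the tension term $as$ of an infinite film. Different $l$ then decouple. For each $l$, the largest ratio of anti-trapping energy to tension energy is bounded by the trace
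\begin{equation}
\frac\epsilon a\sum_j\frac{1}{n^2\,2^n}\binom nj\le\frac{\epsilon}{2a}\sum_{n\text{ odd}}\frac1{n^2}=\frac{\pi^2\epsilon}{16a},
\end{equation}
where $n=0$ is excluded. In our example $\epsilon=0.014$ and this ratio is below 0.7, even with the damping light included, so the membrane is statically stable. For $\epsilon\ll1$, this sufficient condition can be written
\begin{equation}\label{eq:static}
D<\frac{2v^2c\lambda}{\pi^3\beta^2\Delta}.
\end{equation}
The right side is $3\times10^6$ at 200 MPa and $1.5\times10^7$ at 1 GPa.

\section*{APPENDIX III: Imperfect Profiles}

This appendix contains estimates only. Speckle in the beam or variations in the film's thickness give $g$ some extra weight at the resonant flexural wavelength, 29 \um\ in our example. Let $W$ be this weight per unit $\ln s$. There are $\mathcal N\approx4s_mR^2/(\pi\sigma^2)\approx5\times10^3$ modes below $\omega_m$. Treating them as evenly spaced, each nearby mode has weight $W/\mathcal N$ and loss $\sim\phi/D_{\text{sc}}$, and their squared frequencies differ by $\omega_m^2/\mathcal N$. With $\omega_m$ tuned midway between two of them, Eq.\ \ref{eq:response} gives an added loss
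\begin{equation}
\delta Q_m^{-1}\sim\frac{\phi W\mathcal N}{D_{\text{sc}}}\sum_{k=-\infty}^{\infty}\frac1{(k+\frac12)^2}=\frac{\pi^2\phi W\mathcal N}{D_{\text{sc}}}.
\end{equation}
Approaching the full enhancement thus requires $W\lesssim10^{-8}$, a fractional ripple of about $10^{-4}$ near this wavelength. A ripple of $10^{-3}$ would leave $D\sim10^4$.

The higher-order cavity modes of Appendix II also distort the profile, but much less. Only those with $l=0$ contribute, each with relative strength at most $\epsilon/2$. Their Fourier transforms are nonnegative, so giving them all this strength overestimates their effect, and by completeness their sum then acts as multiplication by $\epsilon e^{-|\bY|^2}$. The $k$th-order correction to the trap's profile therefore has a Fourier amplitude of at most about $\epsilon^ke^{-s/(2k+2)}/(k+1)$. At $s=s_m$ these add to $5\times10^{-10}$, corresponding to a negligible $W\sim10^{-17}$.

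\end{document}
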